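\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{remk}[equation]{Remark}

\newcommand{\vocab}[1]{\textbf{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbk}{\mathbb K}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ad}{\textnormal{ad}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}
\title{The $\Ad$-Condition and Dixmier's Fourth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an element $x$ of the first Weyl algebra, let $N(x)$ be the filtered algebra of all elements annihilated by a power of $\Ad_x$.
We answer the fourth of Dixmier's 1968 problems in the negative, by giving an explicit second-order operator $x$ for which $\gr N(x)$ is not finitely generated.
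Furthermore, we prove that $N(x)$ itself is finitely generated and Noetherian for every $x$, which is what a positive answer would have implied.
We also obtain this finiteness theorem for operators with coefficients in a differential field.
\end{abstract}
\maketitle

\section{Introduction}
The \vocab{$\Ad$-condition} for two ordinary differential operators $x$ and $a$ is the relation
\begin{equation}\label{ad condition}
\delta^{n+1}(a)=0,\qquad \delta(a):=[a,x]=ax-xa.
\end{equation}
Duistermaat and Gr\"unbaum \cite{DG} made it the basic equation of the bispectral problem.
Its solutions had been studied earlier by Dixmier \cite{Dixmier} in the Weyl algebra $A_1(K)=K[q][p]$, $p=d/dq$, over a field $K$ of characteristic zero.
For a fixed element $x$ of an algebra $A$, write $N_n$ for the space of solutions $a\in A$ of \eqref{ad condition}, and put $N_{-1}=0$.
Then $N_0$ is the centralizer $C(x)$, and we have a filtered algebra and its associated graded algebra
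$$N(x)=\bigcup_{n\geq0}N_n,\qquad \gr N(x)=\bigoplus_{n\geq0}N_n/N_{n-1}.$$
Dixmier's paper closes with six problems.
The fourth asks whether $\gr N(x)$ is finitely generated for every nonscalar $x\in A_1(K)$; see also the account in \cite{Bavula}.
A positive answer would imply that $N(x)$ is finitely generated and Noetherian.

In this paper we show that the answer is no, and that both of these consequences are nevertheless true.

Our interest in the $\Ad$-condition comes from Casper's classification of $2\times2$ hypergeometric matrix Bochner pairs \cite{Casper}.
There the $\Ad$-condition is reduced to a string equation and attacked directly, with the failure of commutativity serving as a source of constraints.
Our point of view is similar, though we use none of the results of that paper.
For other applications of the $\Ad$-condition, see \cite{CY,HST}.

In our setting the string equation reads $[y,x]=c(x)$ for a polynomial $c$, and we use it in two ways.
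When $c(x)=x$ it grades $N(x)$, and each graded piece is described by the zeros of a polynomial in $y$.
Noncommutativity spreads these zeros into arithmetic progressions, and a partial overlap of two progressions gives the counterexample.
For general $c$, the string equation gives a quadratic lower bound for a dimension which can only grow linearly (Proposition \ref{counting}).
The comparison forces $N(x)$ to be a ring of differential operators in the spectral parameter which is cut out by lattices in finitely many formal connections (Proposition \ref{lattice}).
These two propositions take the place of the usual passage to $\gr N(x)$.

\subsection{The main theorems}
The first theorem computes $\gr N(x)$ for a one-parameter family of operators.

\begin{thm}[Counterexample]\label{counterexample}
Let $\gamma\in K$ and let $x\in A_1(K)$ be the operator
\begin{align*}
x={}&(q^2-1)^3p^2+(q^2-1)^2\big((2\gamma+3)q+2\gamma\big)p\\
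&+\gamma(q+1)(q^2-1)\big((\gamma+2)q+\gamma-1\big).
\end{align*}
Then $\gr N(x)$ is isomorphic to the subalgebra
$$K[X,Y]\oplus\bigoplus_{k\geq1}X^{-k}Y^{d_k}K[Y],\qquad
d_k=\begin{cases}4k,&\gamma\notin\bbz,\\ 3k+\min(k,|\gamma|),&\gamma\in\bbz,\end{cases}$$
of $K[X^{\pm1},Y]$, graded by the degree in $Y$.
If $\gamma$ is a nonzero integer, this algebra is neither finitely generated nor Noetherian.
For all other $\gamma$ it is finitely generated.
\end{thm}

For example, Dixmier's question has a negative answer for
$$x=(q^2-1)^3p^2+(q^2-1)^2(5q+2)p+3q(q+1)(q^2-1).$$
The answer depends on $\gamma$, which does not appear in the leading coefficient of $x$.
The second theorem shows that $N(x)$ itself is always well behaved.

\begin{thm}[Finiteness Theorem]\label{finiteness}
Suppose that we are in one of the following cases.
\begin{enumerate}[(I)]
\item $A=A_1(K)$ and $x\in A\setminus K$.
\item $A=\mathcal K[p]$ is the ring of differential operators over a differential field $\mathcal K$ whose field of constants $K$ is algebraically closed of characteristic zero, and $x\in A$ has positive order.
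\end{enumerate}
Then $N(x)$ is a finitely generated $K$-algebra and is left and right Noetherian.
\end{thm}

The closest earlier result is due to Bavula \cite{Bavula}, who answered the fourth problem positively when $x$ is homogeneous for the grading $\deg q=1$, $\deg p=-1$.
To our knowledge the general case was open, as were the finite generation and Noetherianity of $N(x)$.
Our two theorems have a precedent in the ring $\mathcal D(Z)$ of differential operators on an affine curve $Z$.
That ring is always finitely generated and Noetherian \cite{Muhasky,SS}, whereas $\gr\mathcal D(Z)$ is not Noetherian when $Z$ has a node \cite{SS}.
The counterexample reproduces this known behavior inside some $N(x)$; see Remark \ref{idealizer}.

\section{Background}
\subsection{Dixmier's problems}
The first of Dixmier's problems asks whether every endomorphism of $A_1(K)$ is an automorphism, and we do not address it.
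The third and sixth were solved in \cite{Joseph}.
The fifth concerns the ideals $I_n=\delta^n(N_n)$ of $C(x)$ and asks whether $I_{n+1}=I_1I_n$ for large $n$.
It was answered negatively in \cite{Bavula}, and Corollary \ref{fifth} below strengthens that answer.

Apart from the fact that $A$ is a domain, the proof of Theorem \ref{finiteness} uses only two properties of $A$ and $x$.
\begin{enumerate}[(F1)]
\item The centralizer $C(x)$ is commutative and is a finitely generated $K[x]$-module.
\item For all nonzero $a,b\in A$, the space $(bA\cap Aa)/bAa$ is finite dimensional over $K$.
\end{enumerate}
Property (F1) is Amitsur's theorem \cite{Amitsur}; see \cite[Section 4]{Dixmier} for case (I).
The space in (F2) is isomorphic to the kernel of $b$ on $A/Aa$, which is $\operatorname{Hom}_A(A/Ab,A/Aa)$.
In case (I) this is finite dimensional by McConnell and Robson \cite{MR}, whose results were also used in \cite{Joseph}.
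In case (II) it is a space of morphisms of differential modules, so its dimension is at most the product of the orders of $a$ and $b$.
Both properties pass to the opposite algebra.

\subsection{Bispectrality and formal connections}
Suppose that $x\psi=\lambda\psi$ for a family of functions $\psi(q,\lambda)$, and that $a$ acts on this family as a differential operator of order $n$ in $\lambda$.
Then $a$ satisfies \eqref{ad condition}, as observed in \cite{DG}.
Conversely, it is well known that solutions of the $\Ad$-condition may be regarded as differential operators on the curve $\operatorname{Spec}C(x)$; compare \cite{BW} and Lemma \ref{localization}.
We will study these operators near a point of the curve using the following classical result.
A \vocab{lattice} in a finite dimensional $K((t))$-space is the $K[[t]]$-span of a basis.

\begin{thm}[Levelt--Turrittin, {\cite[Chapter 3]{PS}}]\label{LT}
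Let $K$ be algebraically closed, let $\theta=z\,d/dz$, and let $\mathcal T$ be a $K((z))[\theta]$-module of finite dimension over $K((z))$.
For every sufficiently divisible $e$, with $t^e=z$, the module $K((t))\otimes\mathcal T$ is a direct sum of submodules $\mathcal T_\varphi$ indexed by finitely many $\varphi\in t^{-1}K[t^{-1}]$, where $\mathcal T_\varphi$ contains a lattice stable under $\theta-\varphi$.
\end{thm}

We also use the structure of Artinian modules over a principal ideal domain.
If $z$ acts locally nilpotently on a $K[z]$-module $M$ with finite dimensional kernel, then $M$ is Artinian and
\begin{equation}\label{artinian}
M\cong M_0\oplus\big(K((z))/K[[z]]\big)^m,\qquad \dim_KM_0<\infty.
\end{equation}
The second summand is the \vocab{divisible part} $M^{\dv}$.
It equals $z^iM$ for all large $i$.

\section{The $\Ad$-condition}
\subsection{Symbols}
Let $A$ and $x$ be as in Theorem \ref{finiteness}, and write $N=N(x)$ and $C=C(x)$.
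Define $\sigma_n=\delta^n/n!:N_n\to C$.

\begin{lem}\label{symbols}
The map $\sigma_n$ is a $C$-bimodule map with kernel $N_{n-1}$ and image $I_n$.
For $a\in N_m$ and $b\in N_n$ we have $\sigma_{m+n}(ab)=\sigma_m(a)\sigma_n(b)$, so that
$$\gr N\cong\bigoplus_{n\geq0}I_n\xi^n\subseteq C[\xi].$$
Moreover, for $a\in N_n$, $f\in C$ and $i\geq n$,
\begin{equation}\label{ore}
af^i\in f^{i-n}N\qquad\text{and}\qquad f^ia\in Nf^{i-n}.
\end{equation}
\end{lem}
\begin{proof}
The first statements follow from the Leibniz rule, since $\delta$ is a derivation vanishing on $C$.
As $C$ is commutative, $\sigma_n([a,f])=0$, so commutation with $f$ lowers the filtration.
Left and right multiplication by $f$ commute with each other and differ by this commutator.
The binomial theorem then gives \eqref{ore}.
\end{proof}

\subsection{The string equation}
If $N=C$, then Theorem \ref{finiteness} follows from (F1).
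We therefore assume that $N\neq C$, so that $I_1\neq0$.
Since $C$ is a domain integral over $K[x]$, the ideal $I_1$ contains a nonzero polynomial $c=c(x)$.
Fix $y\in N_1$ satisfying the \vocab{string equation}
\begin{equation}\label{string}
[y,x]=c(x).
\end{equation}
Then $\sigma_n(y^n)=c^n$, and hence
\begin{equation}\label{reduction}
c^na-\sigma_n(a)y^n\in N_{n-1}\qquad\text{for all }a\in N_n.
\end{equation}
By \eqref{ore}, every multiplicative subset of $K[x]\setminus\{0\}$ is a left and right Ore set in $N$.
Let $F=K(x)\otimes_{K[x]}C$ be the fraction field of $C$.

\begin{lem}\label{localization}
Each $N_n$ is a free left $K[x]$-module of finite rank.
With $\partial=c^{-1}y$, the localizations
$$N[c^{-1}]=C[c^{-1}][\partial],\qquad Q:=K(x)\otimes_{K[x]}N=F[\partial]$$
are skew polynomial rings in which $[\partial,f]=df/dx$.
\end{lem}
\begin{proof}
The module $N_n$ is torsion free, and it is finitely generated because the ideals $I_0,\dots,I_n$ are.
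We have $[y,C]\subseteq C$ and $[\partial,x]=1$, so commutation with $\partial$ preserves $C[c^{-1}]$ and induces $d/dx$ on $F$.
The powers of $\partial$ span both localizations by \eqref{reduction} and induction.
They are linearly independent over $F$ because $\delta^n(\partial^n)=n!$.
\end{proof}

\section{The counterexample}
\subsection{A graded presentation}
In this section $A=A_1(K)$ and $x$ is the operator of Theorem \ref{counterexample}.
We calculate in the skew field of fractions of $A$.
Put
$$u=1-q^{-2},\qquad h=\tfrac12q(q^2-1)p+\tfrac12\gamma q(q+1)\in A.$$

\begin{lem}\label{presentation}
We have $[h,u]=u$, $\ x=2uh(2h+1)$, $\ [h,x]=x$ and $C(x)=K[x]$.
\end{lem}
\begin{proof}
The first identity is immediate.
When $\gamma=0$,
$$2h(2h+1)=q^2(q^2-1)^2p^2+3q^3(q^2-1)p,$$
and multiplying on the left by $u$ gives $x$.
The case of general $\gamma$ follows by applying the automorphism $p\mapsto p+\gamma/(q-1)$ of $K(q)[p]$.
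The third identity follows from the first two.

Let $\alpha=(q^2-1)^3$, and suppose that $b\in C(x)$ has order $n$ and leading coefficient $\beta$.
The coefficient of $p^{n+1}$ in $[x,b]$ is $2\alpha\beta'-n\alpha'\beta$, so $\beta^2/\alpha^n$ is constant.
Thus $n$ is even and $\beta$ is a constant multiple of $\alpha^{n/2}$.
Subtracting a multiple of $x^{n/2}$ lowers the order of $b$, and by induction $b\in K[x]$.
\end{proof}

\begin{lem}\label{progressions}
Let $k\geq1$ and let $f$ be a rational function.
Then $u^{-k}f(h)\in A$ if and only if $f$ is a polynomial vanishing on
$$S_k=\{0,1,\dots,k-1\}\cup\{\gamma,\gamma+1,\dots,\gamma+k-1\}.$$
\end{lem}
\begin{proof}
Write $f=f_1/f_2$ in lowest terms.
If $u^{-k}f(h)\in A$, then $f(h)\in K(q)[p]$, and B\'ezout's identity gives $f_2(h)^{-1}\in K(q)[p]$.
Comparing orders shows that $f_2$ is constant.

Now let $f$ be a polynomial.
The coefficients of $u^{-k}f(h)$ can have poles only at $q=\pm1$.
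Let $\tau=q\mp1$ be the local parameter at one of these points.
An operator has no pole at $\tau=0$ if and only if it preserves $K[[\tau]]$.
We have $h(\tau^i)=\mu_i\tau^i+O(\tau^{i+1})$, where $\mu_i=\gamma+i$ at $q=1$ and $\mu_i=i$ at $q=-1$.
At each point the $\mu_i$ are distinct, so $h$ has eigenfunctions $\psi_i=\tau^i+O(\tau^{i+1})$ with eigenvalues $\mu_i$.
For $i\geq0$ these form a topological basis of $K[[\tau]]$.
Our operator sends $\psi_i$ to $f(\mu_i)u^{-k}\psi_i$, and $u$ has a simple zero at $\tau=0$.
It therefore preserves $K[[\tau]]$ exactly when $f(\mu_i)=0$ for $0\leq i<k$.
\end{proof}

\subsection{The associated graded algebra}
\begin{proof}[Proof of Theorem \ref{counterexample}]
By Lemma \ref{presentation}, we may take $y=h$ and $c=x$ in \eqref{string}.
Lemma \ref{localization} then gives $N[x^{-1}]=\bigoplus_{m\in\bbz}x^mK[h]$.
Since $\delta$ is locally nilpotent on this ring, $N=A\cap N[x^{-1}]$.
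The summands are the eigenspaces of $[h,\cdot\,]$, which preserves $N$.
Consequently
$$N=\bigoplus_{m\in\bbz}\big(A\cap x^mK[h]\big).$$

For $m\geq0$ the intersection is all of $x^mK[h]$.
For $k\geq1$, the relation $hu=u(h+1)$ shows that $x^k=u^kg_k(h)$ for a polynomial $g_k$ of degree $2k$.
Hence
$$x^{-k}f(h)=u^{-k}\,\frac{f(h)}{g_k(h-k)}.$$
By Lemma \ref{progressions}, the polynomials $f$ with $x^{-k}f(h)\in A$ form an ideal whose generator has degree $2k+|S_k|=d_k$.
Since $\sigma_n(x^mh^n)=x^{m+n}$, we obtain the stated description of $\gr N$ with $X=x$ and $Y=x\xi$.

If $\gamma$ is not a nonzero integer, then $d_k=kd_1$, and $\gr N$ is generated by $X$, $Y$ and $X^{-1}Y^{d_1}$.
If $\gamma$ is a nonzero integer, then $d_k>3k$ for all $k\geq1$, while $d_k/k\to3$.
Suppose that $\gr N$ were finitely generated.
It would then be generated by finitely many of the monomials $X^mY^n$ that it contains.
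For some $\varepsilon>0$, all of these satisfy $n+(3+\varepsilon)m\geq0$.
This inequality is inherited by products but fails for $X^{-k}Y^{d_k}$ when $k$ is large, a contradiction.
Finally, a commutative nonnegatively graded Noetherian ring is finitely generated over its degree zero part, which here is $K[X]$.
Thus $\gr N$ is not Noetherian.
\end{proof}

\begin{cor}\label{fifth}
For $\gamma=1$ and $n\geq1$ we have $I_n=x^{\lfloor2n/3\rfloor+1}K[x]$.
There is no $m\geq1$ such that $I_{n+m}=I_mI_n$ for all large $n$.
\end{cor}
\begin{proof}
Here $d_k=3k+1$, so $I_n$ is generated by $x^{a_n}$ with $a_n=n-\lfloor(n-1)/3\rfloor=\lfloor2n/3\rfloor+1$.
Such an $m$ would force $a_n/n\to a_m/m>2/3$.
\end{proof}

\begin{remk}\label{idealizer}
For $\gamma=1$, the generators found in Lemma \ref{progressions} are
$$u^{-k}h(h-1)\cdots(h-k)=(q-1)^{-1}\,u\,(d/du)^{k+1}\,(q-1).$$
Up to conjugation they come from the idealizer $K+uK[u][d/du]$.
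An idealizer of the same kind accounts for the behavior of $\gr\mathcal D(Z)$ at a node \cite{SS}.
\end{remk}

\section{Torsion modules}
\subsection{Finiteness of kernels}
We return to a general $x$ with $N\neq C$.
In case (I), the formation of $N$ commutes with extension of $K$, and both conclusions of Theorem \ref{finiteness} descend from $\overline K\otimes N$ to $N$.
We therefore assume from now on that $K$ is algebraically closed.

Fix a root $\lambda$ of $c$, of multiplicity $\kappa$, and put $z=x-\lambda$.
Call a left $N$-module \vocab{admissible} if $z$ acts on it locally nilpotently with finite dimensional kernel.
Such a module $M$ has the form \eqref{artinian}, and its submodules and quotients are admissible.
By \eqref{ore}, the divisible part $M^{\dv}$ is an $N$-submodule.
For the same reason, the elements of any $N$-module which are killed by a power of $z$ form a submodule, its \vocab{$z$-torsion}.

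\begin{lem}\label{kernels}
If $J$ is a nonzero left ideal of $N$, then the $z$-torsion of $N/J$ is admissible.
\end{lem}
\begin{proof}
Choose $0\neq a\in J$ and let $W=N/Na$.
The kernel of $z$ on $W$ is isomorphic to $(zN\cap Na)/zNa$.
Since $\delta^n(zb)=z\delta^n(b)$, we have $N\cap zA=zN$, and hence $Na\cap zAa=zNa$.
Thus this kernel embeds in $(zA\cap Aa)/zAa$, which is finite dimensional by (F2).

Let $W'=J/Na$.
By the snake lemma, it remains to show that $W'/zW'$ is finite dimensional.
The $z$-torsion $W'_0$ of $W'$ is admissible, so $W_0'/zW_0'$ is finite dimensional.
On $W''=W'/W_0'$ the element $z$ is injective, so elements which are linearly independent in $W''/zW''$ are linearly independent over $K[z]$.
Their number is therefore at most $\dim_{K(x)}Q/Qa$, which is finite by Lemma \ref{localization}.
\end{proof}

\subsection{A dimension count}
By Lemma \ref{kernels}, each module $M_j=N/Nz^j$ is admissible.
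The next proposition is the main consequence of the string equation.

\begin{prop}\label{counting}
For all large $j$, the class of $z^{j-1}$ lies in $M_j^{\dv}$.
\end{prop}
\begin{proof}
Let $L_j\subseteq N$ be the preimage of $M_j^{\dv}$, so that $L_j=z^iN+Nz^j$ for large $i$.
Put $d=\dim N/L_1$.
The module $M_j$ has a filtration with $j$ quotients isomorphic to $M_1$, and the cokernel of $z^i$ on each of them has dimension at most $d$.
Hence
\begin{equation}\label{linear}
\dim N/L_j\leq jd.
\end{equation}

Suppose that $z^{j-1}\notin L_j$, so that $L_j\cap K[z]=z^jK[z]$.
We claim that the elements $z^ly^n$ with $l,n\geq0$ and $l+\kappa n<j$ are linearly independent modulo $L_j$.
If not, then $L_j$ contains an element $\sum_{i=0}^nf_i(z)y^i$ with $f_n\neq0$ and $\deg f_n<j-\kappa n$.
The space $L_j$ is stable under left and right multiplication by $z$, and hence under $\delta$.
Applying $\sigma_n$ gives $f_nc^n\in L_j\cap K[z]$.
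But $f_nc^n$ vanishes to order less than $j$ at $z=0$, which proves the claim.

There are $\sum_{n\geq0}\max(j-\kappa n,0)\geq j^2/(2\kappa)$ such elements.
By \eqref{linear}, it follows that $j\leq2\kappa d$.
\end{proof}

For the rest of the paper, fix a value $j=\nu\geq1$ for which Proposition \ref{counting} holds.

\begin{cor}\label{uniform}
Every finite dimensional $N$-module $M$ on which $z$ is nilpotent is killed by $z^{\nu-1}$.
\end{cor}
\begin{proof}
If $v\in M$ and $z^\nu v=0$, then $1\mapsto v$ defines a homomorphism $M_\nu\to M$.
It kills $M_\nu^{\dv}$, so $z^{\nu-1}v=0$.
Thus $z^{\nu-1}$ and $z^\nu$ have the same kernel on $M$, and this kernel must be all of $M$.
\end{proof}

\subsection{The ascending chain condition}
\begin{prop}\label{noetherian}
The algebra $N$ is left and right Noetherian.
\end{prop}
\begin{proof}
We first show that an admissible module $M$ is Noetherian.
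Let $E_1\subseteq E_2\subseteq\cdots$ be submodules.
Their divisible parts stabilize, because the exponent $m$ in \eqref{artinian} is bounded and increases under every strict inclusion of divisible modules.
Call the stable value $E$.
For large $i$ the quotient $E_i/E$ is finite dimensional, so by Corollary \ref{uniform} it lies in the kernel of $z^{\nu-1}$ on $M/E$.
This kernel is finite dimensional, and the chain stops.

Now let $0\neq J_1\subseteq J_2\subseteq\cdots$ be left ideals of $N$.
The ring $N[c^{-1}]$ is Noetherian by Lemma \ref{localization}.
After discarding finitely many terms, we may assume that all of the $J_i$ have the same localization.
Then each $J_i/J_1$ lies in the sum, over the roots $\lambda$ of $c$, of the $(x-\lambda)$-torsion of $N/J_1$.
This sum is Noetherian by Lemma \ref{kernels} and the previous paragraph.
Thus $N$ is left Noetherian, and the same proof applies to the opposite algebra.
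\end{proof}

\section{Finite generation}
\subsection{The spectral lattice}
We keep the notation $z=x-\lambda$ and put $\theta=z\partial$.
Consider the completions
$$\wh F=K((z))\otimes_{K(z)}F,\qquad \wh Q=\wh F[\theta],\qquad \wh N=K[[z]]\otimes_{K[z]}N\subseteq\wh Q.$$
Let $\wh Q_n$ be the space of operators of order at most $n$ in $\theta$.
It is finite dimensional over $K((z))$, and $\wh N_n=K[[z]]\otimes N_n=\wh N\cap\wh Q_n$ is the closure of $N_n$ in it.
Multiplication $\wh Q_m\times\wh Q_n\to\wh Q_{m+n}$ is continuous, so $\wh N$ is a subring of $\wh Q$.
Likewise $K[[z]]\otimes B$ is a subring for every subalgebra $B\subseteq N$ containing $x$.

\begin{prop}\label{lattice}
There exist a $\wh Q$-module $\mathcal T$ of finite dimension over $K((z))$ and a lattice $\Lambda\subset\mathcal T$ such that
$$\wh N=\{b\in\wh Q: b\Lambda\subseteq\Lambda\}.$$
\end{prop}
\begin{proof}
Let $M=M_\nu^{\dv}\cong(K((z))/K[[z]])^m$, and let
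$$\mathcal T=\operatorname{Hom}_N(N[z^{-1}],M),$$
with the left $N[z^{-1}]$-action $(b\phi)(b')=\phi(b'b)$.
Since $N[z^{-1}]=\bigcup_iNz^{-i}$, an element of $\mathcal T$ is a sequence $v_i=\phi(z^{-i})$ in $M$ with $zv_{i+1}=v_i$.
Hence $\mathcal T\cong K((z))^m$, and the $N$-linear map $\phi\mapsto\phi(1)$ identifies $M$ with $\mathcal T/\Lambda$, where $\Lambda=K[[z]]^m$.
In particular $N\Lambda\subseteq\Lambda$, and $N$ acts continuously by \eqref{ore}.
Nonzero polynomials in $z$ act invertibly, so $\mathcal T$ is a $Q$-module.
By continuity, $F$ acts $K((z))$-linearly and $\theta$ satisfies the Leibniz rule over $K((z))$.
Thus $\mathcal T$ is a $\wh Q$-module and $\wh N\Lambda\subseteq\Lambda$.

By Proposition \ref{counting}, the module $M$ contains the class of $z^{\nu-1}$, whose annihilator in $N$ is $Nz$.
Lift this class to $v\in\mathcal T$, so that $zv\in\Lambda$.
Suppose that $b\in N[z^{-1}]$ preserves $\Lambda$, and let $i\geq0$ be minimal with $bz^i\in N$.
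If $i\geq1$, then $bz^iv\in b\Lambda\subseteq\Lambda$, and so $bz^i\in Nz$, contradicting minimality.
Thus $b\in N$.
The proposition follows, since $\wh Q=\wh N+N[z^{-1}]$.
\end{proof}

\subsection{Weights}
Let $r=[F:K(x)]$ and $\bbk=K((t))$ with $t^e=z$, and let $\ord$ denote the $t$-adic valuation.
For sufficiently divisible $e$ we have $\bbk\otimes\wh F\cong\bbk^r$, and therefore
$$\wh Q\subseteq\bbk\otimes\wh Q\cong\bbk[\theta]^r.$$
Correspondingly, $\bbk\otimes\mathcal T$ is a sum of $r$ modules over $\bbk[\theta]$.
Enlarging $e$, we apply Theorem \ref{LT} to each of them, and we let $\Lambda_0\subset\bbk\otimes\mathcal T$ be the sum of all of the resulting lattices.

Choose $l\geq1$ and a finite set $\Sigma\subset K$, containing $0$ and stable under multiplication by the $e$th roots of unity, such that
$$\Phi=\{c_1t^{-1}+\dots+c_lt^{-l}: c_i\in\Sigma\}$$
contains every $\varphi$ which occurs.
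The Galois group of $\bbk/K((z))$ permutes $\Phi$.
The integer
$$D=-\sum_{\psi\in\Phi\setminus\{\varphi\}}\ord(\varphi-\psi)$$
does not depend on $\varphi\in\Phi$, because the number of $\psi$ with a given value of $\ord(\varphi-\psi)$ does not.
It is divisible by $e$, since $\prod_{\psi\neq0}\psi$ is Galois invariant.

For $\varphi\in\Phi$ and $b=\sum_ib_i(\theta-\varphi)^i\in\bbk[\theta]$, put $w_\varphi(b)=\min_i\ord b_i$.
The derivation $\theta$ does not lower $\ord$, so $w_\varphi$ defines a filtration whose associated graded ring is
$$R=K[t^{\pm1}][s],\qquad st=t(s+1/e),$$
where $s$ is the class of $\theta-\varphi$.
Since $R$ is a domain, $w_\varphi$ is additive on products.
Define the \vocab{weight} $w(b)$ of an element of $\bbk[\theta]^r$ to be the minimum of the $w_\varphi$ over all $\varphi\in\Phi$ and all $r$ components.
Its \vocab{leading term} is its class in degree $w(b)$ in the product $P$ of $r|\Phi|$ copies of $R$.
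We regard $\bbk[\theta]$ and $R$ as diagonal subrings of $\bbk[\theta]^r$ and $P$.

Put $V_i=\{b\in\wh Q:w(b)\geq i\}$.
By the choice of $\Lambda_0$, we have $V_i\,t^j\Lambda_0\subseteq t^{i+j}\Lambda_0$ for all $i,j\in\bbz$.
Fix $k\geq1$ with $\mathcal T\cap t^k\Lambda_0\subseteq\Lambda\subseteq t^{-k}\Lambda_0$.
Proposition \ref{lattice} shows that for $b\in\wh Q$,
\begin{equation}\label{criterion}
b\,t^{-k}\Lambda_0\subseteq t^k\Lambda_0\quad\Longrightarrow\quad b\in\wh N.
\end{equation}
In particular $V_{2k}\subseteq\wh N$.

The operators in the next lemma imitate Lagrange interpolation and the Chebyshev polynomials of nonarchimedean potential theory \cite{Rumely}.

\begin{lem}\label{interpolation}
There are operators $\ell_\varphi\in\bbk[\theta]$ for $\varphi\in\Phi$, and $g,h\in K((z))[\theta]$, all of weight zero, with the following properties.
\begin{enumerate}[(i)]
\item $\ell_\varphi$ has order $|\Phi|-1$, and its leading term is $1$ at $\varphi$ and $0$ at the other elements of $\Phi$.
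\item $g$ has order $|\Phi|$, and at each $\varphi$ its leading term has degree exactly one in $s$.
\item The leading term of $h$ is $s$ at each $\varphi$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\psi\neq\varphi$ we have $w_\varphi(\theta-\psi)=\ord(\varphi-\psi)<0$, and $\theta-\psi$ has the same class as $\varphi-\psi$ in the graded ring of $w_\varphi$.
Taking the factors in any order, put
$$\ell_\varphi=\prod_{\psi\neq\varphi}(\varphi-\psi)^{-1}\prod_{\psi\neq\varphi}(\theta-\psi).$$
Its class at $\varphi$ is $1$.
For $\chi\neq\varphi$, the constancy of $D$ gives $w_\chi(\ell_\varphi)=-\ord(\chi-\varphi)>0$.
This proves (i).
It also shows that $w_\chi((\theta-\varphi)\ell_\varphi^2)>0$ for $\chi\neq\varphi$, so that $h_0=\sum_\varphi(\theta-\varphi)\ell_\varphi^2$ satisfies (iii).

Similarly, $g_0=t^D\prod_{\psi\in\Phi}(\theta-\psi)$ has $w_\varphi(g_0)=0$, and its class at $\varphi$ has the form $\alpha_\varphi s+\beta_\varphi$.
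Here $\alpha_\varphi\neq0$ is the product of the leading coefficients of the $\varphi-\psi$, so it does not depend on the order of the factors.
The Galois conjugates of $g_0$ and $h_0$ are given by the same formulas with the factors reordered.
We take $g$ and $h$ to be the averages of these conjugates.
\end{proof}

Both $g$ and $h$ act on the finite dimensional space $t^{-k-e}\Lambda_0/t^k\Lambda_0$.
Choose a nonconstant polynomial $\pi$ over $K$ such that $\pi(g)$ and $\pi(h)$ kill this space.
By \eqref{criterion},
\begin{equation}\label{elements}
\pi(g)\in\wh N\qquad\text{and}\qquad\pi(h)V_{-e}\subseteq\wh N.
\end{equation}

\subsection{Generators}
We treat the elements of large weight first.

\begin{lem}\label{large weight}
Let $a=\pi(g)$, an operator of order $n=|\Phi|\deg\pi$.
Then $V_{2k}\subseteq\sum_{j\geq0}\wh N_{n-1}a^j$.
\end{lem}
\begin{proof}
Consider the operators $\ell_\varphi g^ia^j$ with $\varphi\in\Phi$, $0\leq i<\deg\pi$ and $j\geq0$.
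The leading term of such an operator is supported at $\varphi$, where it is a polynomial in $s$ of degree $i+j\deg\pi$.
These leading terms are linearly independent over $K$.
Thus for coefficients in $\bbk$,
$$w\Big(\sum f_{\varphi ij}\,\ell_\varphi g^ia^j\Big)=\min\ord f_{\varphi ij}.$$
In particular the $n$ operators with $j=0$ are linearly independent over $\bbk$.
They have order less than $n$, so they form a basis of the operators of order less than $n$ in $\bbk[\theta]$.

By repeated division, every $b\in\wh Q$ is a finite sum $\sum_jb_ja^j$ with $b_j\in\wh Q_{n-1}$.
Applying the previous paragraph in each of the $r$ components gives $w(b)=\min_jw(b_j)$.
If $b\in V_{2k}$, it follows that $b_j\in V_{2k}\cap\wh Q_{n-1}\subseteq\wh N_{n-1}$.
\end{proof}

For the remaining weights we use the graded algebra
$$G=\bigoplus_{j\in\bbz}G_j\subseteq P,\qquad G_j=(\wh N\cap V_j)/(\wh N\cap V_{j+1}).$$
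Unlike $\gr N$, this algebra is noncommutative, and the next proof depends on that.

\begin{lem}\label{small weight}
There is a subalgebra of $G$, generated by finitely many homogeneous elements, which contains $G_j$ for all $j<2k$.
\end{lem}
\begin{proof}
By \eqref{elements}, $G_0$ contains $\pi(s)K[s]$, and $G_{-e}$ contains $v=\pi(s)t^{-e}$.
Each graded piece $P_j$ is a finitely generated $K[s]$-module, and
$$bf(s)=f(s-j/e)b\qquad\text{for }b\in P_j,\ f\in K[s].$$
Choose $j_0\geq1$ such that $\pi(s)$ and $\pi(s-j/e)$ are coprime for all $j\leq-j_0$.
For a graded space $H$, write $H_-=\bigoplus_{j\leq-j_0}H_j$.

Let $U$ be the subalgebra of $P$ generated by $s$ and $v$.
Since $[s,v]=-v$, the algebra $U\otimes U^{\mathrm{op}}$ is a quotient of the enveloping algebra of a four dimensional Lie algebra, and so is Noetherian.
For $j\leq-j_0$ we have
$$vP_j+P_jv=\pi(s)P_{j-e}+\pi(s-j/e)P_{j-e}=P_{j-e}.$$
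Hence $P_-$ is a finitely generated $U$-bimodule, and so is each of its sub-bimodules.

Let $H\subseteq G$ be any graded subalgebra containing $\pi(s)K[s]$ and $v$.
For $j\leq-j_0$, multiplying $H_j$ on the two sides by $\pi(s)K[s]$ shows that it is a left module over
$$\pi(s)K[s]+\pi(s-j/e)K[s]=K[s].$$
It is then a right $K[s]$-module as well.
Thus $H_-$ is a $U$-sub-bimodule of $P_-$.

In particular, $G_-$ has finitely many homogeneous generators as a $U$-bimodule.
Each $G_j$ with $-j_0<j<2k$ has finitely many generators as a left $K[\pi(s)]$-module.
Let $H$ be generated by all of these elements together with $\pi(s)$ and $v$.
Then $H$ contains $G_j$ for $-j_0<j<2k$, and hence contains $\pi(s)K[s]$.
By the previous paragraph it also contains $G_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteness}]
By Proposition \ref{noetherian}, only finite generation remains.
Lift the generators in Lemma \ref{small weight} to $\wh N$, and choose $d\geq1$ such that $\wh N_d$ contains these lifts and $\pi(g)$.
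If $b\in\wh N$ has weight less than $2k$, we can raise its weight by subtracting a noncommutative polynomial in the lifts.
After finitely many steps we arrive in $V_{2k}$.
By Lemma \ref{large weight}, it follows that $\wh N_d$ generates the ring $\wh N$.

Take $d\geq1$ large enough for this to hold at every root $\lambda$ of $c$, and let $B$ be the subalgebra of $N$ generated by $N_d$.
It is finitely generated, since $N_d$ is a finitely generated $K[x]$-module.
It contains $C$ and $y$, so by \eqref{reduction} every element of the left $K[x]$-module $N/B$ is killed by a power of $c$.
At each root $\lambda$, the ring $K[[z]]\otimes B$ contains $\wh N_d$ and therefore equals $\wh N$.
Thus every primary component $K[[z]]\otimes(N/B)$ of $N/B$ vanishes, and $N=B$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amitsur} S.~A. Amitsur, \emph{Commutative linear differential operators}, Pacific J. Math. \textbf{8} (1958), 1--10.

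\bibitem{Bavula} V.~V. Bavula, \emph{Dixmier's Problem 5 for the Weyl algebra}, J. Algebra \textbf{283} (2005), 604--621.

\bibitem{BW} Yu. Berest and G. Wilson, \emph{Mad subalgebras of rings of differential operators on curves}, Adv. Math. \textbf{212} (2007), 163--190.

\bibitem{Casper} W.~R. Casper, \emph{The symmetric $2\times2$ hypergeometric matrix differential operators}, arXiv preprint, 2019.

\bibitem{CY} W.~R. Casper and M. Yakimov, \emph{The matrix Bochner problem}, Amer. J. Math. \textbf{144} (2022), 1009--1065.

\bibitem{Dixmier} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem{DG} J.~J. Duistermaat and F.~A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{HST} E. Horozov, B. Shapiro and M. Tater, \emph{In search of a higher Bochner theorem}, arXiv:1807.01558.

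\bibitem{Joseph} A. Joseph, \emph{The Weyl algebra---semisimple and nilpotent elements}, Amer. J. Math. \textbf{97} (1975), 597--615.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Homomorphisms and extensions of modules over certain differential polynomial rings}, J. Algebra \textbf{26} (1973), 319--342.

\bibitem{Muhasky} J.~L. Muhasky, \emph{The differential operator ring of an affine curve}, Trans. Amer. Math. Soc. \textbf{307} (1988), 705--723.

\bibitem{PS} M. van der Put and M.~F. Singer, \emph{Galois Theory of Linear Differential Equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{Rumely} R.~S. Rumely, \emph{Capacity Theory on Algebraic Curves}, Lecture Notes in Math. 1378, Springer, 1989.

\bibitem{SS} S.~P. Smith and J.~T. Stafford, \emph{Differential operators on an affine curve}, Proc. London Math. Soc. (3) \textbf{56} (1988), 229--259.
\end{thebibliography}

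\end{document}
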